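# Two-Sided Structured Principal Subspace Estimation: Effective Signal-to-Noise Ratio and Exact Minimax Risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** A low-rank matrix is observed in Gaussian noise, and each of its two singular subspaces is known to lie in a given set. We study how well the left subspace can be estimated, and how much is gained from knowledge of the right one. For rank one we answer this for arbitrary pairs of sets. The right constraint enters through a single number, the effective signal-to-noise ratio $\kappa=t^2(1-R)$, where $t$ is the singular value and $R$ is the minimax risk of denoising a vector from that set. The matrix problem then has the minimax risk of vector denoising on the left set at level $\kappa$. This holds up to constants in every regime, and with the exact constant when the risk is small, apart from an additive term of order $1/\kappa$. No convexity, product structure or condition on the dimensions is needed. We also give bounds for every fixed rank. Applications include the rate and constant for doubly sparse SVD, the exact risk of rank-one PCA under any constraint, and the exact recovery threshold for clustering under any constraint on the mean.

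## 1. Introduction

In many uses of the singular value decomposition (SVD), both factors are structured. In biclustering both are sparse. In clustering, one is a vector of labels and the other may be a sparse or smooth mean. Usually one factor is the target and the other is a high-dimensional nuisance.

Cai, Li and Ma (2020) developed a general theory for a constraint on the target subspace, with the other subspace left free. Their lower and upper bounds involve different entropies, which they match in examples. They close by asking whether knowledge of the other subspace helps, and by how much. This paper addresses that question for general constraints on both sides.

### 1.1 Problem Setup

Let $O(p,r)$ be the set of $p\times r$ matrices with orthonormal columns, and let $|\cdot|$ be the Euclidean or Frobenius norm. A *constraint* is a nonempty compact subset of $O(p,r)$ that is invariant under right multiplication by orthogonal matrices. It thus represents a set of subspaces. For $r=1$ it is a symmetric set of unit vectors.

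**Definition 1 (Two-sided matrix denoising model).** Fix constraints $\mathcal C\subset O(p_1,r)$ and $\mathcal D\subset O(p_2,r)$, and numbers $t>0$, $L\ge1$. We observe
$$Y=U\Gamma V^\top+Z,\qquad U\in\mathcal C,\quad V\in\mathcal D,$$
where $\Gamma$ is diagonal with entries in $[t,Lt]$ and $Z$ has independent $N(0,1)$ entries. The minimax risk is
$$\mathcal R=\inf_{\hat U}\sup_{U,\Gamma,V}\tfrac12\,\mathbb E\,|\hat U\hat U^\top-UU^\top|^2,$$
where $\hat U\in O(p_1,r)$ may be randomized.

The loss equals $|(I-\hat U\hat U^\top)U|^2$. For $r=1$ it is the squared sine of the angle. We compare this model with ordinary denoising.

**Definition 2 (Denoising risk and effective SNR).** For a constraint $\mathcal K\subset O(p,r)$, put
$$R_{\mathcal K}(s)=\inf_g\sup_{U\in\mathcal K}\mathbb E\,|g(\sqrt s\,U+Z)-U|^2,\qquad \kappa_{\mathcal K}(t)=t^2\Big\{1-\frac{R_{\mathcal K}(t^2)}r\Big\}.$$

The function $R_{\mathcal K}$ is nonincreasing and at most $r$. Hence $\kappa_{\mathcal K}(t)/t^2$ is nondecreasing. For $r=1$, the quantity $\kappa_{\mathcal K}(t)$ is the amount by which the minimax estimator of $tv$ improves on the estimator zero.

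### 1.2 Related Works

1. *One-sided constraints.* Minimax rates are known for unstructured SVD (Cai and Zhang, 2018) and sparse PCA (Cai, Ma and Wu, 2013; Vu and Lei, 2013). Cai, Li and Ma (2020) add sparse, non-negative and subspace constrained SVD. These results hold up to constants and leave the nuisance factor unrestricted.

2. *Particular two-sided constraints.* Yang, Ma and Buja (2016) estimate a doubly sparse low-rank matrix, and Butucea, Ingster and Suslina (2015) recover an elevated submatrix. Azizyan, Singh and Wasserman (2013) and Jin, Ke and Wang (2017) study clustering with a sparse mean. For an unrestricted mean, Ndaoud (2022) found the sharp clustering threshold. His signal-to-noise ratio (SNR) is a special case of ours.

3. *Product priors.* When the factors have independent entries with fixed laws, asymptotic Bayes risks are given by replica formulas (Miolane, 2017; Montanari and Wu, 2022). There, and in message passing (Rangan and Fletcher, 2012), the overlap attained on one factor sets the SNR for the other. Our formula is a finite-sample minimax counterpart of that relation. Donoho, Johnstone and Montanari (2013) describe a similar link between minimax denoising and compressed sensing.

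4. *Vector denoising.* The function $R_{\mathcal K}$ is classical. Its order is governed by metric entropy (Birgé, 1983; Yang and Barron, 1999; Neykov, 2023), and exact constants are known for many sets (Johnstone, 2019).

### 1.3 Main Contribution

For rank one and arbitrary $\mathcal C$ and $\mathcal D$, we prove
$$\mathcal R\;\approx\;R_{\mathcal C}\Big(t^2\big\{1-R_{\mathcal D}(t^2)\big\}\Big).\tag{1}$$
Theorems 1 and 3 give (1) up to constants in all regimes. Theorems 2 and 4 give it with constants arbitrarily close to one when the risk is small. All the bounds are non-asymptotic and carry an additive term of order $1/\kappa$. They turn results for the Gaussian sequence model, including sharp ones, into results for structured SVD. To our knowledge, neither the rate nor the constant was known for general pairs of constraints.

Formula (1) also shows that a constraint on $V$ can help greatly even when $V$ cannot be estimated. What matters is the size of $1-R_{\mathcal D}$, and this may tend to zero at very different speeds.

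Theorems 1 and 3 cover every fixed rank. For $r>1$ they match only for certain $\mathcal D$, including sparse and unrestricted $V$. The exact constants are proved for rank one only.

### 1.4 Organization and Notation

Sections 2 and 3 state the lower and upper bounds. Section 4 treats the spiked Wishart model, Section 5 gives applications, and Section 6 discusses what remains open. Proofs are in the appendices.

We write $\|\cdot\|$ for the spectral norm, $\sigma_i$ for singular values, $D(\cdot\|\cdot)$ for Kullback–Leibler (KL) divergence, and $\operatorname{mmse}$ for Bayes risk under squared loss. The letters $z$ and $Z$, with any decoration, denote standard Gaussian arrays. An *observation of $U$ at level $s$* is $\sqrt s\,U+Z$ with fresh noise. Independent observations at levels $s$ and $s'$ are together equivalent to one at level $s+s'$.

## 2. Minimax Lower Bounds via Least Favorable Priors

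**Theorem 1.** For all $r$, $L$, $\mathcal C$, $\mathcal D$ and every $\kappa\ge\kappa_{\mathcal D}(t)$,
$$\mathcal R\ \ge\ \tfrac12R_{\mathcal C}(9\kappa)-\frac{r^2}{\kappa}.$$

The proof draws $V$ from a least favorable prior for denoising on $\mathcal D$. The resulting mixtures satisfy
$$D(P_U\|P_{U'})\le\tfrac12\kappa_{\mathcal D}(t)\,|U-U'|^2 .$$
The right side is exactly the divergence in the denoising model at level $\kappa_{\mathcal D}(t)$. The inequality follows from convexity of the log likelihood ratio, so no mixture has to be computed.

In rank one the constants can be removed.

**Theorem 2.** Let $r=1$. For each $\delta\in(0,1)$ there are $c,C>0$, depending only on $\delta$, with the following property. If $\kappa\ge\kappa_{\mathcal D}((1+\delta)t)$ and $R_{\mathcal C}(c\kappa)\le c$, then
$$\mathcal R\ \ge\ (1-\delta)\,R_{\mathcal C}\big((1+\delta)\kappa\big)-\frac C\kappa .$$

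Here we reveal a rough estimate of the left vector. The data then split into a Gaussian observation of that vector, at level close to $\kappa$, and a remainder that carries little information.

## 3. Risk Upper Bounds using Regularized Minimax Denoisers

Let $\mathcal D_1=\{Vx:V\in\mathcal D,\ |x|=1\}$ be the rank-one constraint formed by the lines in members of $\mathcal D$. If $r=1$, then $\mathcal D_1=\mathcal D$.

**Theorem 3.** There are $c,C>0$, depending only on $r$ and $L$, such that for every $0<\kappa\le\kappa_{\mathcal D_1}(t/7)$,
$$\mathcal R\ \le\ C\Big\{R_{\mathcal C}(c\kappa)+\frac{1+(r-1)\log(t^2/\kappa)}{\kappa}\Big\}.$$

**Theorem 4.** Let $r=1$. For each $\delta\in(0,1)$ there are $c,C>0$, depending only on $\delta$, with the following property. If $L\le1+c$, $0<\kappa\le\kappa_{\mathcal D}((1-\delta)t)$ and $R_{\mathcal C}(c\kappa)\le c$, then
$$\mathcal R\ \le\ (1+\delta)\,R_{\mathcal C}\big((1-\delta)\kappa\big)+\frac C\kappa .$$

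Theorems 2 and 4 make (1) precise. The term $C/\kappa$ is of the order of the cost of estimating one parameter. It is negligible when $\kappa R_{\mathcal C}(\kappa)\to\infty$.

Two difficulties arise in the proof of Theorem 4. First, $R_{\mathcal C}$ and $R_{\mathcal D}$ control only expectations, while a search over candidates needs exponential tails. Lemma 2 shows that a proximal regularization of any posterior mean has such tails, at an arbitrarily small cost in signal strength.

Second, sample splitting would lose a constant factor. Cai, Ma and Wu (2013) split the data to reduce sparse PCA to regression. We instead use almost all of the signal in every step of an iteration. The dependence between steps is controlled by adding noise to the iterate and changing measure.

## 4. Structured Eigenvector Estimation in the Spiked Wishart Model

Suppose $Y_1,\dots,Y_n$ are independent $N(0,\lambda uu^\top+I_p)$ vectors, where $u$ lies in a rank-one constraint $\mathcal C$. Let $\mathcal R_W$ be the minimax risk under the squared sine loss.

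**Corollary 5.** Put $\kappa=n\lambda^2/(1+\lambda)$. For each $\delta\in(0,1)$ there are $c,C>0$, depending only on $\delta$, such that $R_{\mathcal C}(c\kappa)\le c$ implies
$$(1-\delta)R_{\mathcal C}((1+\delta)\kappa)-\epsilon\ \le\ \mathcal R_W\ \le\ (1+\delta)R_{\mathcal C}((1-\delta)\kappa)+\epsilon,$$
where $\epsilon=C(\kappa^{-1}+e^{-cn})$.

## 5. Applications

Let $\mathcal S(p,k)$ be the set of unit vectors in $\mathbb R^p$ with at most $k\le p$ nonzero entries.

**Proposition 6.**

(i) If $\mathcal K$ is the unit sphere of a subspace of dimension $p\ge2$, then
$$\frac{t^4}{t^2+p}\le\kappa_{\mathcal K}(t)\le\frac{t^4(t^2+p)}{(t^2+p-1)^2}.$$

(ii) If $\mathcal K=\mathcal S(p,k)$, then
$$\frac{t^4}{72\,(t^2+pe^{-t^2/(32k)})}\le\kappa_{\mathcal K}(t)\le\frac{3t^4}{t^2+pe^{-3t^2/(2k)}}.$$

(iii) Let $\mathcal K=\mathcal S(p,k)$ with $k\to\infty$ and $k/p\to0$, and put $H=2k\log(p/k)$. Then $sR_{\mathcal K}(s)=(1+o(1))H$ uniformly in $s\ge H$. In particular, $\kappa_{\mathcal K}(t)=t^2-(1+o(1))H$ for $t^2\ge H$.

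### 5.1 Doubly Sparse SVD

**Corollary 7.** Let $\mathcal C$ and $\mathcal D$ consist of the frames with at most $k_1$ and $k_2$ nonzero rows, respectively.

(i) Put $E=k_1\log(ep_1/k_1)$. Suppose $2r\le k_i\le p_i$, $E\ge C$ and $(r-1)\log p_2\le E$. Then, with constants depending only on $r$ and $L$,
$$c\min\Big\{1,\frac{E\,(t^2+p_2e^{-Ct^2/k_2})}{t^4}\Big\}\le\mathcal R\le C\min\Big\{1,\frac{E\,(t^2+p_2e^{-ct^2/k_2})}{t^4}\Big\}.$$

(ii) Let $r=L=1$, $k_1\to\infty$, $k_1/p_1\to0$ and $H_i=2k_i\log(p_i/k_i)$.

- If $k_2=p_2\ge2$ and $H_1(t^2+p_2)/t^4\to0$, then $\mathcal R\sim H_1(t^2+p_2)/t^4$.
- If $k_2\to\infty$, $k_2/p_2\to0$, $\liminf t^2/H_2>1$ and $H_1/t^2\to0$, then $\mathcal R\sim H_1/(t^2-H_2)$.

Thus sparsity of $V$ replaces the dimension $p_2$ in the rate of Cai, Li and Ma (2020) by $p_2e^{-\Theta(t^2/k_2)}$. Consider rank one with $k_2\ll t^2\ll k_2\log(p_2/k_2)$. Then $R_{\mathcal D}(t^2)\to1$, so the right vector could not be estimated even if the left one were known. Its sparsity still multiplies the effective SNR by a diverging factor.

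### 5.2 Clustering with a Structured Mean

Let $Y_i=h_i\theta+z_i$ for $i\le n$, where $h_i=\pm1$, $|\theta|=\Delta$ and $\theta/\Delta\in\mathcal D\subset\mathbb R^p$. Let $\mathcal E$ be the minimax expected number of wrong labels, up to a global sign.

**Corollary 8.** Let $\mathcal D=\mathcal D^{(n)}$ be any sequence of rank-one constraints, and put
$$\Delta_*=\inf\{\Delta:\ \kappa_{\mathcal D}(\sqrt n\,\Delta)\ge2n\log n\}.$$
Fix $\epsilon\in(0,1)$ and let $n\to\infty$. If $\Delta\ge(1+\epsilon)\Delta_*$, then $\mathcal E\to0$. If $\Delta\le(1-\epsilon)\Delta_*$, then $\mathcal E\to\infty$.

For an unrestricted mean, Proposition 6(i) gives $\Delta_*^2\sim\big(1+\sqrt{1+2p/(n\log n)}\big)\log n$. This is the threshold of Ndaoud (2022). For a sparse mean as in Proposition 6(iii), with $H=O(n\log n)$, we get $\Delta_*^2\sim2\log n+H/n$.

## 6. Discussions

### 6.1 Computation

The estimator of Theorem 4 starts with an exhaustive search for a rough estimate. It then takes $O(\log\kappa)$ steps, each using three denoiser evaluations and a few matrix-vector products. The proof shows that these steps attain the minimax constant from any starting point within a small constant distance of the truth. We do not claim that the search or the denoisers can be computed efficiently for general constraints.

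### 6.2 Extensions and Future Work

When the risk is of constant order, we obtain only the bounds up to constants. The exact form of (1) should not be expected there, since it ignores the threshold below which no recovery is possible (Miolane, 2017). An exact minimax formula in that regime is open.

In higher rank, $\kappa_{\mathcal D}$ averages over directions of $V$, while $\kappa_{\mathcal D_1}$ reflects the hardest one. They can have different orders, for example when $\mathcal D$ consists of all planes containing a fixed line. A sharp theory for such sets probably needs a matrix-valued SNR.

## Appendix A. Proof of the Main Theorems

For a compactly supported prior $\pi$ on a Euclidean space, put
$$f_\pi(y)=\log\int e^{\langle y,b\rangle-|b|^2/2}\,d\pi(b),\qquad m_\pi=\nabla f_\pi .$$
The function $f_\pi$ is convex, and $m_\pi(y)$ is the posterior mean of $b$ given $b+z=y$. All lemmas are proved in Appendix C.

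**Lemma 1.** Let $\Theta$ be compact and let $\ell$ be continuous. Put $\phi(\pi,b)=\mathbb E\,\ell(m_\pi(b+z),b)$. Some prior $\pi$ on $\Theta$ satisfies $\max_{b\in\Theta}\phi(\pi,b)=\int\phi(\pi,b)\,d\pi(b)$.

For squared loss, this prior is least favorable and its posterior mean is minimax.

**Lemma 2.** Let $g=m_\pi$ and $\lambda>0$. Define $g_\lambda(y)=g(x)$, where $x$ is the unique solution of $x+\lambda g(x)=y$. Then $g_\lambda$ is $1/\lambda$-Lipschitz. For any vectors $b$ and $d$, the losses
$$\ell_0(z)=|g(b+z)-d|^2,\qquad \ell_1(z)=|g_\lambda(b+\lambda d+z)-d|^2$$
satisfy
$$\mathbb E\,e^{\lambda^2\ell_1/2}\le e^{\lambda^2\mathbb E\ell_0/2},\qquad \mathbb E\,e^{-\lambda^2\ell_0/2}\le e^{-\lambda^2\mathbb E\ell_1/2}.\tag{2}$$

### A.1 Risk Upper Bounds

Lemma 2 yields one denoiser for each side.

**Lemma 3.** Let $\mathcal D$ be a rank-one constraint, $0<\kappa\le\kappa_{\mathcal D}(t_0)$ and $\lambda>0$. There is a map $\varphi$ into the unit sphere such that, for all $v\in\mathcal D$, $\alpha\ge1$ and $\epsilon\in(0,1)$,
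$$\mathbb P\Big\{t_0\big\langle\varphi\big((1+\lambda\alpha)t_0v+z\big),v\big\rangle<\sqrt{(1-\epsilon)\kappa/\alpha}\Big\}\le e^{-\lambda^2\epsilon\kappa/2}.$$

**Lemma 4.** Let $s,\lambda>0$ and $K\ge0$. There is a $1/(\lambda\sqrt s)$-Lipschitz map $\psi$ such that, for all $U\in\mathcal C$ and all symmetric $A$ with $I\preceq A\preceq(1+K)I$,
$$\mathbb E\exp\Big\{\frac{\lambda^2s}2\big|\psi\big(\sqrt s\,U(I+\lambda A)+Z\big)-U\big|^2\Big\}\le\exp\Big\{\frac{\lambda^2s}2(1+2K)R_{\mathcal C}(s)\Big\}.$$

We also need a bound on nets. If $\mathcal N\subset\mathcal C$ is $\epsilon$-separated and $R_{\mathcal C}(s)\le\epsilon^2/8$, then
$$\log\#\mathcal N\le rs+2.\tag{3}$$
Indeed, rounding the minimax estimator to $\mathcal N$ errs with probability at most $1/2$. The mutual information is at most $rs/2$, so Fano's inequality gives (3).

**Proof of Theorem 3.** The loss is at most $r$. We may therefore assume that $R_{\mathcal C}(c\kappa)\le1/800$ and $\kappa\ge C\{1+(r-1)\log(t^2/\kappa)\}$, with $c$ small and $C$ large.

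By adding independent noise, turn $Y$ into three independent matrices $Y_i=UB^\top+Z_i$, where $B=V\Gamma/\sqrt3$. Take $\varphi$ from Lemma 3 for $\mathcal D_1$, with $t_0=t/7$ and $\lambda=1$. Put $\omega=\sqrt{\kappa/(10L)}$.

If $b/|b|\in\mathcal D_1$ and $t/2\le|b|\le Lt/\sqrt3$, then $|b|=(1+\alpha)t_0$ with $1\le\alpha\le5L$. Lemma 3 with $\epsilon=1/2$ gives
$$\mathbb P\{\langle\varphi(b+z),b\rangle<2\omega\}\le e^{-\kappa/4}.\tag{4}$$

*Part I. A dictionary of right vectors.* Let $\mathcal N$ be a maximal $0.1$-separated subset of $\mathcal C$. Let $\mathcal X$ be a smallest $\omega/(Lt)$-net of the unit sphere of $\mathbb R^r$. By (3) and a volume bound, $\log\#\mathcal N$ and $\log\#\mathcal X$ are as small a multiple of $\kappa$ as we wish. Define
$$\mathcal V=\{\varphi(Y_1^\top U'x):U'\in\mathcal N,\ x\in\mathcal X\}.$$

Choose $U_0\in\mathcal N$ within $0.1$ of $U$, and put $M=U^\top U_0$. Its singular values lie in $[0.9,1]$. Since $Y_1^\top U_0x=BMx+z$, we can apply (4) to each $x\in\mathcal X$. Except with probability $e^{-c'\kappa}$, every unit vector $x$ then satisfies
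$$\max_{\nu\in\mathcal V}\langle Mx,B^\top\nu\rangle\ge\omega\ge\omega|Mx|.$$
Hence $B^\top\operatorname{conv}\mathcal V$ contains the ball of radius $\omega$. In particular, some $V_*$ with columns in $\operatorname{conv}\mathcal V$ has $B^\top V_*=\omega I$.

*Part II. Selection.* Condition on $Y_1$. Except with probability $e^{-c'\kappa}$, a union bound gives $|U'^\top Z_2\nu|\le\omega/(10\sqrt r)$ for all $U'\in\mathcal N$ and $\nu\in\mathcal V$. Then $\|U'^\top Z_2\hat V\|\le0.1\omega$ for every $\hat V$ with columns in $\operatorname{conv}\mathcal V$. Choose such a $\hat V$ with
$$\max_{U'\in\mathcal N}\sigma_r(U'^\top Y_2\hat V)\ge0.8\omega,\qquad \max_{U'\in\mathcal N}\sigma_1(U'^\top Y_2\hat V)\le1.1\omega .$$
This is possible because $V_*$ qualifies. Put $G=B^\top\hat V$. The first condition gives $\sigma_r(G)\ge0.7\omega$. The second, applied to $U_0$, gives $\sigma_1(G)\le1.2\omega/0.9\le1.4\omega$.

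*Part III. Denoising.* Since $\|\hat V\|\le\sqrt r$, we can add noise to $Y_3\hat V/\sqrt r$ to obtain $X=UG/\sqrt r+Z'$. Let $s=(0.35\omega)^2/r$. By polar decomposition, $G/\sqrt r=\sqrt s\,O(I+A)$, where $O$ is orthogonal and $I\preceq A\preceq3I$.

We have $UO\in\mathcal C$. Lemma 4 with $\lambda=1$ and $K=2$, together with Jensen's inequality, gives $\mathbb E|\psi(X)-UO|^2\le5R_{\mathcal C}(s)$ conditionally on $Y_1,Y_2$. Let $\hat U$ span a space containing the columns of $\psi(X)$. Its loss is at most $|\psi(X)-UO|^2$. Thus $\mathcal R\le5R_{\mathcal C}(s)+2re^{-c'\kappa}$. ∎

**Proof of Theorem 4.** After renaming $\delta$, it suffices to treat $\delta\le1/100$, $L\le1+\delta^2/4$ and $\kappa\le\kappa_{\mathcal D}((1-2\delta)t)$, and to prove
$$\mathcal R\le\frac{\bar R}{1-\delta}+\frac C\kappa,\qquad\text{where }\bar R=(1+4\delta)R_{\mathcal C}(s_0),\quad s_0=(1-4\delta)\kappa .$$
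We may assume that $\kappa$ exceeds any given constant depending on $\delta$.

Write $Y=t'uv^\top+Z$ with $t\le t'\le Lt$, and put
$$Y_1=\sqrt{1-\delta}\,Y+\sqrt\delta\,Z',\qquad Y_2=\sqrt{1-\delta}\,Y-\frac{1-\delta}{\sqrt\delta}Z'.$$
These matrices are independent. Both have mean $t_1uv^\top$, where $t_1=\sqrt{1-\delta}\,t'$. Their entries have variances $1$ and $(1-\delta)/\delta$.

Let $\Lambda=1+\delta+\delta^2/2$. We shall use twice that
$$|x-1|\le\delta^2/3\quad\Longrightarrow\quad\Lambda x=1+\delta\alpha\ \text{ for some }\alpha\in[1,1+\delta].\tag{5}$$
Put $t_0=\sqrt{1-\delta}\,t/\Lambda\ge(1-2\delta)t$ and $a_*=\sqrt{(1-\delta)\kappa}$. Take $\varphi$ from Lemma 3 with this $t_0$ and $\lambda=\delta$. Take $\psi$ from Lemma 4 at level $s_0$, with $\lambda=K=\delta$.

*Part I. One step with ideal side information.* Let $s\le\kappa$ satisfy $R_{\mathcal C}(s/4)\le\delta^2/32$. Take $\psi_0$ from Lemma 4 at level $s/4$, with $\lambda=1$ and $K=0$. For a vector $\xi$, define $T(\xi)$ as follows, using fresh noise $z''$:

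1. $u_0=\psi_0(\xi)/|\psi_0(\xi)|$, or any unit vector if $\psi_0(\xi)=0$.
2. $\hat v=\varphi(Y_1^\top u_0)$, $\ \hat a=u_0^\top Y_2\hat v$, and $X=(I-u_0u_0^\top)Y_1\hat v+\hat a u_0$.
3. $\beta=\min\{1,\Lambda\sqrt{s_0}/|\hat a|\}$ and $T(\xi)=\psi(\beta X+\sqrt{1-\beta^2}\,z'')$.

We claim that there is $\gamma\in(0,\delta^2]$, depending only on $\delta$, such that for independent $z'$ and all $x\ge0$,
$$\mathbb P\{|T(\sqrt s\,u+z')-u|^2>\bar R+x\}\le4e^{-\gamma\kappa x}+4e^{-\gamma s}.\tag{6}$$

Put $\rho=\langle u_0,u\rangle$ and $a=t_1\langle\hat v,v\rangle$. Then $\hat a=\rho a+\zeta$, where $\zeta\sim N(0,(1-\delta)/\delta)$ is independent of $(u_0,\hat v)$. Consider three events in turn.

- Since $1-\rho\le2|\psi_0(\xi)-u|^2$, Lemma 4 gives $1-\rho\le\delta^2/8$, except with probability $e^{-\delta^2s/256}$.
- Given such a $u_0$, we have $Y_1^\top u_0=\Lambda(\rho t'/t)\,t_0v+z$. By (5) and Lemma 3 with $\epsilon=\delta$, we have $a\ge a_*$, except with probability $e^{-\delta^3\kappa/2}$.
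- We have $|\zeta|\le\delta^2a_*/8$, except with probability $2e^{-\delta^5\kappa/128}$.

On these events $|\hat a/a-1|\le\delta^2/4$ and $\hat a\ge\Lambda\sqrt{s_0}$. By (5), $\beta a=(1+\delta\alpha)\sqrt{s_0}$ for some $\alpha\in[1,1+\delta]$.

The noise in $(I-u_0u_0^\top)Y_1$ is independent of $Y_1^\top u_0$ and $Y_2$, given $u_0$. With an auxiliary independent $\zeta'\sim N(0,1)$, we can therefore write
$$\beta X+\sqrt{1-\beta^2}\,z''=\beta a\,u+\tilde z+\beta(\zeta-\zeta')u_0,$$
where $\tilde z$ is standard Gaussian conditionally on $(u_0,\hat v,\zeta)$. The Lipschitz property of $\psi$ gives
$$|T-u|^2\le(1+\delta)\,|\psi(\beta au+\tilde z)-u|^2+\frac{2(\zeta-\zeta')^2}{\delta^3s_0}.$$
By Lemma 4, on the three events the first term exceeds $\bar R+x/2$ with probability at most $e^{-\delta^2s_0x/5}$. The second term exceeds $x/2$ with probability at most $2e^{-\delta^4s_0x/8}$. This proves (6).

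From now on $s=\delta\gamma\kappa$. If $c$ is small, the hypothesis gives $R_{\mathcal C}(s/4)\le\delta^2/32$ and $\bar R\le\gamma/8$.

*Part II. The initial estimate.* Let $\epsilon_0^2=\gamma/8$, and let $\mathcal N$ be a maximal $\epsilon_0$-separated subset of $\mathcal C$. By (3), $\log\#\mathcal N\le c\kappa+2$. For $w,w'\in\mathcal N$, put $\hat v_w=\varphi(Y_1^\top w)$ and $a_w=t_1\langle\hat v_w,v\rangle$. Define
$$S(w,w')=w'^\top Y_2\hat v_w=a_w\langle w',u\rangle+\zeta_{w,w'} .$$
Let $w_0$ be the second coordinate of a pair maximizing $|S|$.

Some point of $\mathcal N$ has inner product at least $1-\epsilon_0^2/2$ with $u$. As in Part I, $\max_w|a_w|\ge a_*$, except with probability $e^{-\delta^3\kappa/2}$. For small $c$, a union bound gives $\max|\zeta_{w,w'}|\le\epsilon_0^2a_*/2$, except with probability $e^{-c'\kappa}$. On these events $|\langle w_0,u\rangle|\ge1-3\epsilon_0^2/2$. Hence
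$$\min_\pm|w_0\mp u|^2\le\gamma/2 .\tag{7}$$

*Part III. Iteration.* Let $N=\lceil\log\kappa\rceil$. For $j=1,\dots,N$, put
$$w_j=T(\sqrt s\,w_{j-1}+z'_j),$$
with fresh $z'_j$ and $z''$ at each step. The estimator is the line through $w_N$. Its loss is at most $\min_\pm|w_N\mp u|^2$.

Condition on $Y_1$, $Y_2$ and $w_{j-1}$. The likelihood ratio of $N(\sqrt s\,w_{j-1},I)$ with respect to $N(\sqrt s\,u,I)$ has second moment $e^{s|w_{j-1}-u|^2}$. By the Cauchy–Schwarz and Jensen inequalities and (6), for all $d,x\ge0$,
$$\mathbb P\{|w_j-u|^2>\bar R+x,\ |w_{j-1}-u|^2\le d\}\le e^{sd/2}\big(2e^{-\gamma\kappa x/2}+2e^{-\gamma s/2}\big).$$
If $d\le\gamma/2$ and $x=\delta d+2y/(\gamma\kappa)$, this is at most $2e^{-y}+2e^{-\gamma s/4}$.

Fix $0\le y\le c'\kappa$, and define
$$d_0=\gamma/2,\qquad d_j=\bar R+\delta d_{j-1}+\frac{2(y+N-j)}{\gamma\kappa}.$$
For small $c'$ and large $\kappa$, every $d_j$ is at most $\gamma/2$. Also $d_N\le\bar R/(1-\delta)+C(1+y)/\kappa$. Summing over $j$ gives
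$$\mathbb P\{|w_N-u|^2>d_N,\ |w_0-u|^2\le d_0\}\le4e^{-y}+2Ne^{-\gamma s/4}.$$
The same holds for $-u$, since $(-u,-v)$ gives the same law for $Y$.

Together with (7), this shows that the loss exceeds $\bar R/(1-\delta)+C(1+y)/\kappa$ with probability at most $8e^{-y}+Ce^{-c''\kappa}$. The loss is at most one, so integration over $y$ completes the proof. ∎

### A.2 Minimax Lower Bounds

**Lemma 5.** Let $B\in\mathbb R^{p_2\times r}$ have a compactly supported law $\pi$. Put $m=m_\pi(B+Z)$ and $Q=\mathbb E\,m^\top m$. Let $P_U$ be the law of $UB^\top+Z$. For all $U,U'\in O(p_1,r)$,
$$D(P_U\|P_{U'})\le\tfrac12\big|(U-U')Q^{1/2}\big|^2 .$$

**Lemma 6.** Let $U$ be bounded, let $\xi_s$ be an observation of $U$ at level $s$, and put $M(s)=\operatorname{mmse}(U\mid\xi_s)$. Let $W$ be independent of $\xi_s$ given $U$. Suppose that its conditional laws satisfy $D(P_u\|P_{u'})\le h|u-u'|^2/2$ on the support of $U$. Then for $a>4h$,
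$$\operatorname{mmse}(U\mid\xi_s,W)\ge(1-4h/a)\,M(s+a).$$

**Lemma 7.** Let $\mathcal D$ be a rank-one constraint and let $t_1,\lambda>0$. Some prior $\pi$ on $t_1\mathcal D$ satisfies, for $b\sim\pi$,
$$\mathbb E\exp\{\lambda^2|m_\pi(b+z)|^2/2\}\le\exp\{\lambda^2\kappa_{\mathcal D}((1+\lambda)t_1)/2\}.$$

Let $\xi_s$ be an observation of $U$ at level $s$, with noise independent of $Y$. Given any $\hat U(Y)$, the estimator $\hat U\hat U^\top\xi_s/\sqrt s$ has mean squared error equal to the risk of $\hat U$ plus $r^2/s$. So for every prior on the parameters,
$$\operatorname{mmse}(U\mid Y,\xi_s)\le\mathcal R+r^2/s.\tag{8}$$

**Proof of Theorem 1.** Draw $B=tV$ from a least favorable prior on $t\mathcal D$. The Bayes risk is concave in the prior, so we may take it invariant under right rotations. Then $Q$ is a multiple of the identity. Its trace is $rt^2-t^2R_{\mathcal D}(t^2)$, so $Q=\kappa_{\mathcal D}(t)I$.

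Independently, draw $U$ from a least favorable prior for $R_{\mathcal C}(9\kappa)$. By Lemma 5, Lemma 6 applies with $W=Y$, $h=s=\kappa$ and $a=8\kappa$. It gives $\operatorname{mmse}(U\mid Y,\xi_\kappa)\ge R_{\mathcal C}(9\kappa)/2$. Now use (8). ∎

**Proof of Theorem 2.** It suffices to treat $\delta\le1/100$ and large $\kappa\ge\kappa_{\mathcal D}((1+3\delta)t)$, and to prove
$$\mathcal R\ge(1-3\delta)R_{\mathcal C}((1+5\delta)\kappa)-C/\kappa .$$
Put $\tau=\delta^5/36$ and $\eta=\delta\tau/4$. We take $Y=ub^\top+Z$, where $u$ and $b=tv$ are independent. The prior on $u$ is least favorable for $R_{\mathcal C}((1+5\delta)\kappa)$.

*Part I. The prior on $v$.* Let $x_0=1/(1-\delta)$ and $x_1=x_0+\delta$. Draw $\sqrt{x_1}\,b$ from the prior of Lemma 7, with $t_1=\sqrt{x_1}\,t$ and $\lambda=\delta$. Note that $(1+\delta)t_1\le(1+3\delta)t$.

Let $m_x=\mathbb E[b\mid b+z/\sqrt x]$. Lemma 7 and Jensen's inequality give $\mathbb Ee^{\delta^2|m_x|^2/2}\le e^{\delta^2\kappa/2}$ for all $x\le x_1$. In particular, the nondecreasing function $q(x)=\mathbb E|m_x|^2$ is at most $\kappa$ there. So some $x\in[x_0,x_1-\tau]$ has $q(x+\tau)-q(x)\le2\kappa\tau/\delta$.

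Fix this $x$. Write $y=b+z/\sqrt x$, $m=m_x$ and $\bar b=b-m$, and put
$$J(y)=\mathbb E\Big[\big|\mathbb E[\bar b\mid y,\ \sqrt\tau\,\bar b+z']\big|^2\ \Big|\ y\Big].$$
Then $\mathbb EJ=q(x+\tau)-q(x)$. Call $y$ *good* if
$$|m|^2\le(1+\delta)\kappa\qquad\text{and}\qquad J(y)\le2\kappa\tau/\delta^2 .$$
By Markov's inequality, $y$ is good with probability at least $1-\delta-e^{-\delta^3\kappa/2}\ge1-2\delta$.

*Part II. Localization.* Let $\xi$ be an observation of $u$ at level $s=\delta\kappa$. Define the unit vector $u_0=u_0(\xi)$ as in step 1 of the proof of Theorem 4. If $c$ is small, then $R_{\mathcal C}(s/4)\le\eta/8$. By Lemma 4, the event $\{|u-u_0|^2\le\eta\}$ fails with probability at most $\epsilon=e^{-s\eta/64}$.

Let $\mathbb P'$ be the law conditioned on this event. The event depends only on $(u,\xi)$, so $b$ and all other noises keep their law and remain independent of $(u,\xi)$. Passing between $\mathbb P$ and $\mathbb P'$ changes any mmse of $u$ by at most $4\epsilon$.

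*Part III. Decomposition of the data.* Work under $\mathbb P'$, and put $\rho=\langle u,u_0\rangle$. Since $1/x\le1-\delta$, adding noise to $y$ gives $\tilde y=b+\sqrt{1-\delta}\,z_0$. With independent $Z_1,Z_2,Z_3$, define
$$X=um^\top+\sqrt{1-\delta}\,Z_1,$$
$$W_1=(u-u_0)\bar b^\top+\sqrt{\delta/2}\,Z_2,\qquad W_2=(\rho-1)u_0m^\top+\sqrt{\delta/2}\,Z_3 .$$
The matrix
$$u_0\tilde y^\top+(I-u_0u_0^\top)X+W_1+W_2$$
equals $ub^\top$ plus standard Gaussian noise independent of $(u,\xi,b)$. Thus $(\xi,y,X,W_1,W_2)$ is at least as informative about $u$ as $(\xi,Y)$.

Fix $\xi$ and a good $y$. Given $u$, the matrices $X$, $W_1$ and $W_2$ are independent. The matrix $X$ is no more informative than an observation of $u$ at level $\kappa_1=(1+\delta)\kappa/(1-\delta)$. We next bound the KL divergences of $W_1$ and $W_2$ between two points $u,u'$ within distance $\sqrt\eta$ of $u_0$.

For $W_2$, we have
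$$|\rho-\rho'|=\big|\langle u-u',\,u_0-(u+u')/2\rangle\big|\le\sqrt\eta\,|u-u'|.$$
Its divergence is therefore at most $\eta|m|^2|u-u'|^2/\delta$.

For $W_1$, put $w=\sqrt{2/\delta}\,(u-u_0)$, so that $|w|^2\le\tau/2$. Extend it to $\tilde w=(w,\sqrt{\tau-|w|^2})$. Then $|\tilde w|^2=\tau$ and $|\tilde w-\tilde w'|^2\le2|w-w'|^2$. After scaling, $W_1$ is a submatrix of $\tilde w\bar b^\top+Z$. Apply Lemma 5 to the unit vector $\tilde w/\sqrt\tau$ and the conditional law of $\sqrt\tau\,\bar b$. The divergence is at most
$$\tfrac12J(y)|\tilde w-\tilde w'|^2\le\frac{2J(y)}\delta|u-u'|^2 .$$

So $W=(W_1,W_2)$ satisfies the hypothesis of Lemma 6 with
$$h=\frac{4J(y)+2\eta|m|^2}\delta\le\frac{9\kappa\tau}{\delta^3}=\frac{\delta^2\kappa}4 .$$

*Part IV. Conclusion.* Apply Lemma 6 to the law of $u$ given $\xi$, at level $\kappa_1$ and with $a=\delta\kappa$. Then average over $\xi$ and $y$, which are independent. If $\xi'$ is a further observation at level $\kappa_1+\delta\kappa$, we obtain under $\mathbb P'$
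$$\operatorname{mmse}(u\mid Y,\xi)\ge(1-2\delta)(1-\delta)\operatorname{mmse}(u\mid\xi,\xi').$$
The total level on the right is $\kappa_1+2\delta\kappa\le(1+5\delta)\kappa$. Returning to $\mathbb P$ and using (8),
$$\mathcal R\ge(1-3\delta)R_{\mathcal C}((1+5\delta)\kappa)-8\epsilon-\frac1{\delta\kappa}.\qquad∎$$

## Appendix B. Calculation of Effective SNRs and Proofs of the Corollaries

**Proof of Proposition 6.** Write $b=tv$ and $y=b+z$. For any estimator $g$ and any prior $\pi$ on $t\mathcal K$,
$$\inf_{v\in\mathcal K}\mathbb E\big[2\langle g(y),b\rangle-|g(y)|^2\big]\le\kappa_{\mathcal K}(t)\le\mathbb E|m_\pi(y)|^2 .$$

(i) Project onto the subspace. For the lower bound, take $g(y)=t^2y/(t^2+p)$.

For the upper bound, use the uniform prior. Then $|m_\pi(y)|=tA(t|y|)$, where $A=I_{p/2}/I_{p/2-1}$ is a ratio of Bessel functions. Put $d=(p-1)/2$. The derivative $A'(x)=1-A^2-2dA/x$ is a variance, and so is nonnegative. This gives the bound $A(x)\le x/(d+\sqrt{x^2+d^2})$ of Amos (1974).

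The square of this bound is $1-2d/(d+\sqrt{x^2+d^2})$, which is concave in $x^2$. Apply Jensen's inequality with $\mathbb Ex^2=t^2(t^2+p)$, and note that $\mathbb Ex^2+d^2\ge(t^2+d)^2$.

(ii) Let $g$ be soft thresholding at $\tau=t/(4\sqrt k)$. Every $b_j\,\mathbb Eg_j$ is nonnegative, and it is at least $b_j^2/4$ when $|b_j|\ge2\tau$. The other coordinates carry at most a quarter of $|b|^2$. Hence $\mathbb E\langle g,b\rangle\ge t^2/6$. Also $\mathbb E|g|^2\le2t^2+2pe^{-\tau^2/2}$. Optimizing a scalar multiple of $g$ gives the lower bound.

For the upper bound, take $k$ blocks of size $N=\lfloor p/k\rfloor$. Independently in each block, place one entry $\pm\mu$ at a uniform position, where $\mu^2=t^2/k$. A block contributes
$$\mu^2e^{-\mu^2/2}\,\mathbb E\frac{\sinh^2(\mu z_1)}{\sum_{i\le N}\cosh(\mu z_i)}\le\frac{\mu^4e^{3\mu^2/2}}N$$
to $\mathbb E|m_\pi|^2$. So $\kappa_{\mathcal K}(t)\le\min\{t^2,\,2t^4e^{3t^2/(2k)}/p\}$, which implies the claim.

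(iii) We use two classical facts (Donoho et al., 1992; Johnstone, 2019, Chapter 8). The minimax risk over all $k$-sparse means is $(1+o(1))H$. Moreover, the prior with one spike of height $\sqrt{(2-\epsilon)\log(p/k)}$ in each block has Bayes risk asymptotic to its squared norm.

The first fact gives the upper bound. For the lower bound, use $k-1$ blocks in $p-1$ coordinates. Fix the last coordinate so that the total norm is $\sqrt s$, and let $\epsilon\to0$. ∎

**Proof of Corollary 5.** The data matrix is $\sqrt\lambda\,ux^\top+Z$ with $x\sim N(0,I_n)$. For any fixed $c'>0$, we have $|x|^2/n\in[1-c',1+c']$, except with probability $2e^{-cn}$. We may assume that $n$ is large.

For the upper bound, condition on $x$ and apply Theorem 4. Take $\mathcal D$ to be the unit sphere and $t^2=(1-c')n\lambda$.

For the lower bound, start from the matrix model with $t^2=(1+c')n\lambda$ and $L=1$. Multiply $Y$ on the right by a uniform orthogonal matrix. Draw $|x|$, and if $\sqrt\lambda|x|\le t$, mix in noise to reduce the singular value to $\sqrt\lambda|x|$. This simulates the Wishart data up to total variation $2e^{-cn}$, so Theorem 2 applies.

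In both cases Proposition 6(i) puts the effective SNR within a factor of $\kappa$ that is arbitrarily close to one. ∎

**Proof of Corollary 7.** (i) We have $R_{\mathcal C}(s)\asymp\min\{1,E/s\}$ for fixed $r$. This is the standard sparse denoising rate. Least squares gives the upper bound. Fano's inequality gives the lower bound, using a sparse packing in one column with the other columns fixed.

Since $\mathcal D_1=\mathcal S(p_2,k_2)$, the upper bound on $\mathcal R$ follows from Theorem 3, with $\kappa$ the lower bound in Proposition 6(ii) at $t/7$. We may assume $\kappa\ge1$, and then $t^2/\kappa\le Cp_2$.

For the lower bound, note that $\mathcal D$ contains all frames whose columns lie in $r$ disjointly supported copies of $\mathcal K=\mathcal S(\lfloor p_2/r\rfloor,\lfloor k_2/r\rfloor)$. A product of least favorable priors gives $R_{\mathcal D}\ge rR_{\mathcal K}$, and so $\kappa_{\mathcal D}\le\kappa_{\mathcal K}$. Apply Theorem 1 with $\kappa=\max\{\kappa_{\mathcal K}(t),E\}$ and use Proposition 6(ii).

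(ii) Insert Proposition 6(i) and (iii) into Theorems 2 and 4, and let $\delta\to0$. The additive terms are negligible because $H_1\to\infty$. ∎

**Proof of Corollary 8.** Here $\mathcal C=\{\pm n^{-1/2}\}^n$ and $t=\sqrt n\,\Delta$. Rounding to signs shows that $n\mathcal R/4\le\mathcal E\le2n\mathcal R$. The uniform prior on $\mathcal C$ is least favorable. So $R_{\mathcal C}(s)$ is the mmse of a random sign at level $s/n$, which is $\exp\{-(1+o(1))s/(2n)\}$ as $s/n\to\infty$.

Recall that $\kappa_{\mathcal D}(t)/t^2$ is nondecreasing, and take $\delta$ small in terms of $\epsilon$. In the first case, Theorem 4 applies with $\kappa=2(1+\epsilon)n\log n$. It gives $n\mathcal R\le n^{-c}+C/\log n$. In the second case, Theorem 2 applies with $\kappa=(2-\epsilon)n\log n$. It gives $n\mathcal R\ge n^{c}-C/\log n$. ∎

## Appendix C. Proof of Technical Lemmas

**Proof of Lemma 1.** We use the inequality of Fan (1972). Let $F$ be defined on the square of a compact convex set, and let it be lower semicontinuous in its first argument, concave in its second, and zero on the diagonal. Then $\sup F(\pi,\cdot)\le0$ for some $\pi$.

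Apply this to $F(\pi,\pi')=\int\phi(\pi,b)\,d(\pi'-\pi)(b)$ on the priors with the weak topology. The function $\phi$ is jointly continuous by dominated convergence. ∎

**Proof of Lemma 2.** The map $x\mapsto x+\lambda g(x)$ is the gradient of a strongly convex function, so it is a bijection. The map $g_\lambda$ is the gradient of the Moreau envelope of $f_\pi$ (Moreau, 1965). Monotonicity of $g$ gives
$$\langle g_\lambda(y)-g_\lambda(y'),y-y'\rangle\ge\lambda|g_\lambda(y)-g_\lambda(y')|^2,$$
which proves the Lipschitz bound.

Fix $z$ and $z'$. Put $g_0=g(b+z)$ and $g_1=g_\lambda(b+\lambda d+z')$. Then $g_1=g(b+z'+\lambda(d-g_1))$. By monotonicity,
$$0\le\lambda\langle g_1-g_0,d-g_1\rangle+\langle g_1-g_0,z'-z\rangle .$$
Also $2\langle g_1-g_0,d-g_1\rangle=\ell_0(z)-\ell_1(z')-|g_1-g_0|^2$. Hence
$$\ell_1(z')\le\ell_0(z)-|g_1-g_0|^2+\frac2\lambda|g_1-g_0||z'-z|\le\ell_0(z)+\frac{|z'-z|^2}{\lambda^2}.\tag{9}$$

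The rest is the infimum convolution argument of Maurey (1991) and Bobkov and Götze (1999). By Talagrand (1996), any law $\nu$ can be coupled with the standard Gaussian law $\Phi$ at mean squared distance at most $2D(\nu\|\Phi)$. Using this coupling in (9), in both orders, gives
$$\frac{\lambda^2}2\mathbb E_\nu\ell_1-D(\nu\|\Phi)\le\frac{\lambda^2}2\mathbb E\ell_0,\qquad-\frac{\lambda^2}2\mathbb E_\nu\ell_0-D(\nu\|\Phi)\le-\frac{\lambda^2}2\mathbb E\ell_1 .$$
Taking the supremum over $\nu$ gives (2), by the Gibbs variational principle. ∎

**Proof of Lemma 3.** Let $g$ be the minimax posterior mean on $t_0\mathcal D$, and put $\varphi=g_\lambda/|g_\lambda|$, defined arbitrarily where $g_\lambda=0$. Take $b=t_0v$ and $d=\alpha b$ in Lemma 2. Then
$$|d|^2-\mathbb E\ell_0=\mathbb E[2\alpha\langle g,b\rangle-|g|^2]\ge\alpha\,\mathbb E[2\langle g,b\rangle-|g|^2]\ge\alpha\kappa .$$
By (2), except with probability $e^{-\lambda^2\epsilon\kappa/2}$,
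$$2\langle g_\lambda,d\rangle-|g_\lambda|^2=|d|^2-\ell_1\ge(1-\epsilon)\alpha\kappa .$$
On this event $\langle\varphi,d\rangle>0$, and the left side is at most $\langle\varphi,d\rangle^2$. ∎

**Proof of Lemma 4.** Apply Lemma 1 on $\sqrt s\,\mathcal C$ with the loss $\ell(g,b)=|g-b|^2+2K\langle b-g,b\rangle$. Under any prior, $\mathbb E\langle b-m_\pi,b\rangle=\mathbb E|b-m_\pi|^2$. We thus obtain a posterior mean $g$ with $\mathbb E\,\ell(g(b+Z),b)\le(1+2K)sR_{\mathcal C}(s)$ for every $b=\sqrt s\,U$.

Put $d=bA$. Every value $g'$ of $g$ or $g_\lambda$ has $\|g'\|\le\sqrt s$. So the symmetric part $S$ of $(b-g')^\top b$ is positive semidefinite. Therefore
$$|g'-d|^2-|b-d|^2=|g'-b|^2+2\operatorname{tr}\{S(A-I)\}$$
lies between $|g'-b|^2$ and $\ell(g',b)$. The first inequality in (2) now gives the claim for $\psi=g_\lambda/\sqrt s$. ∎

**Proof of Lemma 5.** The density of $P_U$ with respect to pure noise is $\exp f_\pi(Y^\top U)$. Under $P_U$, the matrix $Y^\top U'$ has the law of $BU^\top U'+Z$. By convexity,
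$$D(P_U\|P_{U'})=\mathbb E\big[f_\pi(B+Z)-f_\pi(BU^\top U'+Z)\big]\le\mathbb E\langle m,B(I-U^\top U')\rangle .$$
Since $\mathbb E\,m^\top B=Q$, the right side is $\operatorname{tr}\{Q(I-U^\top U')\}=\frac12|(U-U')Q^{1/2}|^2$. ∎

**Proof of Lemma 6.** Haussler and Opper (1997, Theorem 1) show that, for any channel $(P_u)$ and $U\sim\nu$, the mutual information $I$ satisfies
$$-\mathbb E\log\int\Big(\int\sqrt{dP_U\,dP_{u'}}\Big)d\nu(u')\ \le\ I\ \le\ -\mathbb E\log\int e^{-D(P_U\|P_{u'})}\,d\nu(u').$$
For an observation $\xi'_{4h}$ at level $4h$, the inner integral on the left is $e^{-h|U-u'|^2/2}$. Apply the upper bound to $W$ and the lower bound to $\xi'_{4h}$, with $\nu$ the law of $U$ given $\xi_s$. This gives $I(U;W\mid\xi_s)\le I(U;\xi'_{4h}\mid\xi_s)$.

The derivative of mutual information with respect to the level is half the mmse (Guo, Shamai and Verdú, 2005). Hence
$$\frac a2\operatorname{mmse}(U\mid\xi_s,W)\ge I(U;\xi'_a\mid\xi_s,W)\ge I(U;\xi'_a\mid\xi_s)-I(U;W\mid\xi_s)\ge\frac12\int_{s+4h}^{s+a}M(x)\,dx .$$
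The claim follows because $M$ is nonincreasing. ∎

**Proof of Lemma 7.** Put $G=|b|^2-|m_\pi(b+z)-b|^2$, and apply Lemma 1 with the loss $-e^{\lambda^2G/2}$. For the resulting prior, the average of $e^{\lambda^2G/2}$ equals its smallest expectation at a fixed $b$. By the second inequality in (2) with $d=b$, this is at most
$$\exp\Big\{\frac{\lambda^2}2\Big(t_1^2-\sup_b\mathbb E\ell_1\Big)\Big\}.$$
Now $g_\lambda/t_1$ is an estimator of $v$ from $(1+\lambda)t_1v+z$. So $\sup_b\mathbb E\ell_1\ge t_1^2R_{\mathcal D}((1+\lambda)^2t_1^2)$, and the bracket is at most $\kappa_{\mathcal D}((1+\lambda)t_1)$. Finally, $\mathbb E[G\mid b+z]=|m_\pi(b+z)|^2$, and Jensen's inequality completes the proof. ∎
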